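\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sets}{\mathcal{S}}
\newcommand{\sm}{\setminus}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Tight Squares in the Subtour Polytope:\\
Unified Hardness of Separation for Domino-parity,\\
Chv\'atal--Gomory, and Split Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that separating the domino-parity inequalities of the traveling salesman problem is NP-hard.
The complexity of this problem has been open since Letchford solved the planar case in 2000.
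The same reduction applies to every class of inequalities that contains the comb inequalities and has bounded split rank,
such as the $\{0,\frac12\}$-cuts, the Chv\'atal--Gomory cuts, and the split cuts of the subtour polytope.
More precisely, for every fixed $r$ and $\eta>0$,
it is NP-hard to distinguish a point of the subtour polytope that violates a comb inequality by at least $1-\eta$
from a point in the $r$th split closure.
The largest possible violation is one, and the problem is polynomial for $\eta=0$.
Our main device has a parallel in the theory of excluded factors:
a square whose subtour constraint is tight acts as two pseudovertices of degree one.
We expand such squares to impose equations on the handle of a comb.
\end{abstract}

\section{Introduction}

Exact algorithms for the traveling salesman problem (TSP) start from the subtour polytope and tighten it by cutting planes \cite{ABCC06}.
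The best known of these are the comb inequalities \cite{Chv73,GP79},
which combine the blossom constraints for $2$-factors with the subtour elimination constraints.
Much of the progress on separating them has come from passing to a \emph{larger} class with a simpler algebraic description,
such as the domino-parity inequalities \cite{Let00} or the $\{0,\frac12\}$-cuts \cite{CF96,CFL00}.
This approach succeeds for planar supports, for maximally violated combs, and for simple combs.
It has been open whether it succeeds in general.

We show that it does not, unless $\mathrm{P}=\mathrm{NP}$.
No class of bounded split rank that contains all comb inequalities can be separated in polynomial time.
The proof uses a gadget that resembles a square in the shrinking of excluded factors \cite{Tak17}, which was designed for algorithms.

\subsection{Previous Work}

Three lines of work are relevant:
comb inequalities, larger classes of cuts, and excluded factors.

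\subsubsection{Comb inequalities}

Padberg and Rao \cite{PR82} separated the combs whose teeth are single edges.
Carr \cite{Car97} gave a polynomial algorithm for a fixed number of teeth.
Fleischer and Tardos \cite{FT99} showed how to find a violated comb
when the support is planar and some comb is maximally violated.
The general case was a long-standing question \cite{ABCC06,FLL06}.

We recall a 2026 preprint \cite{FD26} which uses small ladder gadgets to prove
that separating the combs themselves is NP-hard for half-integral points.
We cite it from memory, do not use it, and claim no priority for the hardness of comb separation alone.
Such a result does not carry over to larger classes.
For instance, a $\{0,\frac12\}$-cut violated by a half-integral point uses at most one constraint that is not tight,
and hence can be found by listing the cuts of value at most three and solving linear equations modulo two.

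\subsubsection{Larger classes of cuts}

Letchford \cite{Let00} introduced the domino-parity inequalities
and separated them in polynomial time when the support is planar.
They have proved effective on large instances \cite{CEG07}.
Caprara, Fischetti, and Letchford \cite{CFL00} separated maximally violated $\{0,\frac12\}$-cuts for arbitrary supports.
Fleischer, Letchford, and Lodi \cite{FLL06} separated the simple domino-parity inequalities,
a class containing the simple combs.
See Table~\ref{TAB}.

For \emph{arbitrary} linear systems, separation is NP-hard for
$\{0,\frac12\}$-cuts \cite{CF96,LPS11}, Chv\'atal--Gomory cuts \cite{Eis99}, and split cuts \cite{CL03}.
These proofs write a decoding problem into the constraint matrix.
For the TSP the matrix is prescribed, and a reduction can choose only the point to be separated.

\begin{table}[t]
\caption{Separation for points of the subtour polytope.}
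\label{TAB}
\centering
\begin{tabular}{|l|l|l|}
\hline
Class & Restriction & Complexity \\ \hline
Combs & fixed number of teeth & polynomial \cite{Car97} \\
Domino-parity & planar support & polynomial \cite{Let00} \\
Domino-parity & simple & polynomial \cite{FLL06} \\
$\{0,\frac12\}$-cuts & maximally violated & polynomial \cite{CFL00} \\ \hline
Domino-parity & none & NP-hard (this paper) \\
$\{0,\frac12\}$-cuts & none & NP-hard (this paper) \\
Chv\'atal--Gomory or split cuts & rank at most $r$, fixed $r\ge1$ & NP-hard (this paper) \\ \hline
\end{tabular}
\end{table}

\subsubsection{Excluded factors}

Takazawa \cite{Tak17} studied $t$-matchings in bipartite graphs that contain no $t$-factor on any prescribed vertex set $U$.
His constraint on $U$ covers both the blossom and the subtour elimination constraints.
Extending the algorithms of Hartvigsen \cite{Har06} and Pap \cite{Pap07} for squares,
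he shrinks the two color classes of $U$ into two pseudovertices of capacity one,
and recovers the edges inside $U$ later by expansion.

\subsection{Contribution}

Our main result is a gap theorem (Theorem~\ref{THmain}).
From an instance of set cover we construct a point $x^*$ of the subtour polytope.
If there is a small exact cover, then $x^*$ violates a comb inequality by almost the largest possible amount.
If every cover is large, then $x^*$ survives $r$ rounds of all split cuts.
A single reduction therefore settles the last three rows of Table~\ref{TAB}.
It also shows that linear optimization over the first Chv\'atal closure of the subtour polytope is NP-hard.

The resemblance to excluded factors is the following.
A tight square has two pseudovertices of degree one.
If two opposite edges of the square are fixed to one, then its expansion is unique and affine,
and it ties together the values of two edges that can be far apart.
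In a comb, the same square serves as one tooth when the handle crosses it in one direction,
and as two teeth in the other direction.
Hence a handle can cross two tied edges together at no cost.
With this device we make a handle follow an exact cover.

We also use several older ideas.
Tying two edges is in the spirit of the exclusive-or gadget for Hamilton cycles \cite{GJT76}.
The step from set cover to equations modulo two follows \cite{ABSS97}.
Proving membership in a closure by rounding a few half-integral coordinates at a time
is the method of \cite{CCH89,BGHMP06}.

Sect.~\ref{SECdef} defines the classes of inequalities that we treat.
Sect.~\ref{SECcon} constructs $x^*$ and the vectors obtained by rounding it.
Sect.~\ref{SEChard} proves the gap theorem and its corollaries,
and Sect.~\ref{SECconcl} concludes.

\section{Our Framework}
\label{SECdef}

We first fix the two ends of the gap and then list the classes that lie between them.

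\subsection{Combs and Split Closures}

Let $(V,E)$ be a complete graph.
For $U\subseteq V$, let $E[U]$ and $\delta(U)$ be the sets of edges with two ends and with exactly one end in $U$, respectively.
For disjoint $A,B\subseteq V$, let $E[A,B]$ be the set of edges between $A$ and $B$.
We write $x(F)=\sum_{e\in F}x(e)$.
The \emph{subtour polytope} $P$ consists of the nonnegative vectors $x\in\RR^E$ such that
$x(\delta(v))=2$ for all $v\in V$ and
\begin{equation}
\label{EQsub}
x(\delta(U))\ge 2 \qquad (\emptyset\neq U\subsetneq V).
\end{equation}
The degree equations give
\begin{equation}
\label{EQcut}
x(\delta(U))=2|U|-2x(E[U]),
\end{equation}
so \eqref{EQsub} is equivalent to $x(E[U])\le |U|-1$.

\begin{definition}
A \emph{comb} consists of a \emph{handle} $H\subseteq V$ and
an odd number $t\ge3$ of pairwise disjoint \emph{teeth} $T_1,\dots,T_t\subseteq V$,
each of which meets both $H$ and $V\sm H$.
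Its inequality is
\begin{equation}
\label{EQcomb}
x(\delta(H))+\sum_{j=1}^t x(\delta(T_j))\ge 3t+1.
\end{equation}
\end{definition}

The \emph{violation} of \eqref{EQcomb} is its right-hand side minus its left-hand side.

\begin{definition}[\cite{CKS90}]
The \emph{split closure} of a convex set $Q\subseteq\RR^E$ is
\[
Q'=\bigcap_{w\in\ZZ^E,\ b\in\ZZ}\conv\{z\in Q\mid w\cdot z\le b \text{ or } w\cdot z\ge b+1\}.
\]
Let $P^{(0)}=P$ and $P^{(r+1)}=(P^{(r)})'$.
An inequality has \emph{split rank at most $r$} if it is valid for $P^{(r)}$.
\end{definition}

We certify membership in a split closure as follows.

\begin{lemma}
\label{LEMsplit}
Let $Q$ be convex and $x\in Q$.
Suppose that, for each $w\in\ZZ^E$, the vector $x$ is a convex combination of vectors $z\in Q$,
each of which satisfies $w\cdot z\in\ZZ$ or $|w\cdot z-w\cdot x|\ge1$.
Then $x\in Q'$.
\end{lemma}

\begin{proof}
Fix $w$ and $b$.
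There is nothing to prove unless $b<w\cdot x<b+1$.
In that case, none of the vectors $z$ satisfies $b<w\cdot z<b+1$.
\end{proof}

The \emph{separation problem} for a class of inequalities asks,
for a rational $x\in P$, whether $x$ violates a member of the class.

\subsection{Special Cases of Classes with Bounded Split Rank}
\label{SECcases}

\subsubsection{Domino-parity Inequalities}
\label{SECdp}

A \emph{domino} is a pair $(A,B)$ of disjoint nonempty vertex sets with $A\cup B\ne V$.
Take dominoes $(A_1,B_1),\dots,(A_t,B_t)$ with $t$ odd, and a set $H\subseteq V$.
Different dominoes may overlap.
Let $F$ be the symmetric difference of $\delta(H),E[A_1,B_1],\dots,E[A_t,B_t]$.
The \emph{domino-parity inequality} \cite{Let00} is
\begin{equation}
\label{EQdp}
x(F)+\sum_{j=1}^t\bigl(x(\delta(A_j\cup B_j))+x(E[A_j,B_j])\bigr)\ge 3t+1.
\end{equation}
A comb inequality is the case $A_j=T_j\cap H$ and $B_j=T_j\sm H$.

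The $j$th summand in \eqref{EQdp} is half of $x(\delta(A_j))+x(\delta(B_j))+x(\delta(A_j\cup B_j))$.
Hence the left-hand side is at least $3t$ on $P$, and the violation is at most one.
By \eqref{EQcut} and the choice of $F$,
the left-hand side agrees on $P$ with twice an affine function with integer coefficients.
Since $3t$ is odd, \eqref{EQdp} has split rank at most one.

\subsubsection{Chv\'atal--Gomory Cuts and Split Cuts}

If $w\in\ZZ^E$ and $w\cdot x\le\beta$ is valid for $P$,
then $w\cdot x\le\lfloor\beta\rfloor$ is a \emph{Chv\'atal--Gomory cut}.
It has split rank at most one.
These cuts define the \emph{first Chv\'atal closure} of $P$.
A \emph{$\{0,\frac12\}$-cut} is a Chv\'atal--Gomory cut obtained with multipliers $0$ and $\frac12$
from the degree equations, the nonnegativity constraints, and the constraints $x(E[U])\le|U|-1$.
Up to scaling and the degree equations, every comb inequality is a $\{0,\frac12\}$-cut \cite{CFL00,Let00}.
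Thus the $\{0,\frac12\}$-cuts, the Chv\'atal--Gomory cuts,
and the inequalities of Chv\'atal rank or split rank at most $r$, for fixed $r\ge1$,
all contain the comb inequalities and have bounded split rank.

\section{Construction}
\label{SECcon}

We reduce from the following form of set cover.

\begin{theorem}[\cite{BGLR93}, see also \cite{ABSS97}]
\label{THcover}
Let $c\ge1$ be a constant.
Given a finite set $\Omega$, a family $\Sets\subseteq2^\Omega$, and a positive integer $K$,
it is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] $\Omega$ is the disjoint union of $K$ members of $\Sets$.
\item[No:] Every subfamily of $\Sets$ covering $\Omega$ has more than $cK$ members.
\end{description}
\end{theorem}

Fix positive integers $r$ and $m$, and take an instance $(\Omega,\Sets,K)$ with $c=6mr$.
Set
\[
M=2r+1,\qquad \epsilon=\frac1{3mK},\qquad q=\frac2\epsilon=6mK.
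\]
In a No-instance, every cover has more than $rq$ members.

\subsection{Expanding a Tight Square}

Let $e=u\bar u$ and $f=v\bar v$ be disjoint edges of values $1-y$ and $y$, respectively, where $0\le y\le1$.

\paragraph{Procedure $\textsc{Expand}(e,f)$.}
Delete $e$ and $f$.
Add four vertices $a,\bar a,b,\bar b$ and eight edges with the values
\[
x(ab)=x(\bar a\bar b)=1,\qquad
x(ua)=x(\bar u\bar a)=x(b\bar b)=1-y,\qquad
x(vb)=x(\bar v\bar b)=x(a\bar a)=y.
\]

\medskip

We call $U=\{a,\bar a,b,\bar b\}$ a \emph{square}.
By the \emph{degree} of a vertex we mean the total value of its edges.
The procedure preserves the degrees of the old vertices, and the new vertices have degree two.
We have $x(E[U])=3$, and each of the color classes $\{a,\bar b\}$ and $\{b,\bar a\}$ receives total value one from outside $U$.
These are the two pseudovertices of \cite{Tak17}.
Every proper subset of $U$ spans a forest of edges of value at most one.
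Hence \eqref{EQcut} gives
\begin{equation}
\label{EQsquare}
x(\delta(X))\ge2\qquad(\emptyset\ne X\subseteq U).
\end{equation}

\subsection{Rings, Checks, and the Connector}

We describe a graph on $V$ whose edge values depend on parameters.
All other edges of the complete graph have value zero.

For each $S\in\Sets\cup\{0\}$, where $0$ is a new symbol, we have \emph{rings} $(S,1),\dots,(S,M)$.
Each $S\in\Sets$ has three further rings $(S,M+1)$, $(S,M+2)$, $(S,M+3)$, called \emph{light}.
We call $i$ the \emph{index} of the ring $(S,i)$.
A \emph{check} is a list of rings, whose first entry is its \emph{head}.
There are two types.
\begin{itemize}
\item For any two distinct rings of the same $S\in\Sets\cup\{0\}$,
there is one \emph{pair check} listing them in an arbitrary order.
\item For each $\omega\in\Omega$ and $i\in\{1,\dots,M\}$, there is an \emph{element check}.
Its head is $(0,i)$, and its other entries are the rings $(S,i)$ with $\omega\in S\in\Sets$.
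\end{itemize}

\paragraph{Rings.}
Let a ring $R$ belong to $D_R$ checks.
We represent $R$ by two odd cycles,
the \emph{near cycle} $v_0v_1\cdots v_{2D_R}v_0$ and the \emph{far cycle} $\bar v_0\bar v_1\cdots\bar v_{2D_R}\bar v_0$.
The vertices with odd subscripts are \emph{junctions}.
We assign one pair $v_j,\bar v_j$ of junctions to each check containing $R$, bijectively.
The two cycles always carry the same values.

The ring is \emph{flat} if all edges of its cycles have value $\frac12$, and \emph{integral} if all have value $0$ or $1$.
To \emph{tilt $R$ at $v_j$ by $s\in[-1,1]$} is to give the edges of each cycle
the values $(1+s)/2$ and $(1-s)/2$ alternately,
where both edges at $v_j$ and both edges at $\bar v_j$ receive $(1+s)/2$.
The cycles then contribute $1+s$ to the degrees of $v_j$ and $\bar v_j$, and one to the degrees of their other vertices.

A light ring has an additional \emph{light edge} $v_0\bar v_0$.
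If this edge has value $\lambda$, the ring is tilted at $v_0$ by $-\lambda$.
Thus the ring is flat for $\lambda=0$ and integral for $\lambda=1$.
We denote the triple of values of the light edges of $S$ by $\lambda_S$.

\paragraph{Checks.}
A check $C=(R_0,R_1,\dots,R_p)$ is represented by two copies of the following \emph{strand},
with parameters $y_C$ and $y'_C$.
The copies share only junctions.

For $j=0,\dots,p$, a strand with parameter $y$ has a path $L_j$ with new inner vertices.
It runs from the near to the far junction of $R_j$ assigned to $C$.
The values along each path are $y,1-y,y,\dots,1-y,y$.
For $j\ge1$, the path $L_j$ has three edges, and $e_j$ is the middle one.
The path $L_0$ has $2p+3$ edges, and $f_j$ is its $(2j+1)$th edge.
Thus $e_j$ has value $1-y$ and $f_j$ has value $y$.
Finally, we apply $\textsc{Expand}(e_j,f_j)$ for $j=1,\dots,p$,
where $u$ and $v$ are the ends of $e_j$ and $f_j$ closer to the near junctions.
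This creates the \emph{$j$th square} of the strand.

\medskip

The graph built so far is the \emph{core}.
Its \emph{terminals} are the ring vertices with even subscripts and the inner vertices of the paths $L_j$.
Every other vertex of the core is a junction or lies in a square.
Each edge leaving a junction or a square ends at a terminal.
The number $n$ of terminals is even,
because cycles come in pairs and each path has an even number of inner vertices.
Denote the terminals by $\tau_i$, where $i$ is taken modulo $n$.

\paragraph{The connector.}
For $k=1,\dots,r+1$, \emph{stage $k$} is a cycle on $2n$ new vertices $\alpha_{k,i},\beta_{k,i}$.
Its edges $\alpha_{k,i}\beta_{k,i}$ have value $\sigma_k$,
and its edges $\beta_{k,i}\alpha_{k,i+1}$ have value $1-\sigma_k$.
We also add the following edges of value one:
\[
\tau_i\alpha_{1,i},\qquad \beta_{k,i}\alpha_{k+1,i}\quad(1\le k\le r),\qquad \beta_{r+1,i}\beta_{r+1,i+n/2}.
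\]
The \emph{connector} is the graph formed by the stages and these edges.
It shares exactly the terminals with the core.

\paragraph{The vector $x^*$.}
Set all parameters $y_C$, $y'_C$, and $\sigma_k$ to $\frac12$.
Set $\lambda_S=(\epsilon,\epsilon,\epsilon)$ for every $S\in\Sets$,
and let every ring that is not light be flat.
In the core, terminals have degree one and the other vertices have degree two.
Hence $x^*$ satisfies the degree equations.
It can be constructed in polynomial time,
its entries are multiples of $\epsilon/2$,
and each vertex meets at most four edges of its support.

\subsection{Rounding Procedures}

We modify $x^*$ by four procedures.
A stage or a check is \emph{open} if its parameters are still $\frac12$.

\paragraph{Procedure $\textsc{Settle}(S)$.}
For $S\in\Sets$ not yet settled, replace $\lambda_S$ by a member of
\[
\Lambda=\{(0,0,0),\ (1,1,0),\ (1,0,1),\ (0,1,1)\},
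\]
and tilt the light rings of $S$ accordingly.

\paragraph{Procedure $\textsc{RoundStage}(k)$.}
For an open stage $k$, set $\sigma_k$ to $0$ or to $1$.

\paragraph{Procedure $\textsc{RoundCheck}(C)$.}
For an open check $C$, set $(y_C,y'_C)$ to $(0,1)$ or to $(1,0)$.

\paragraph{Procedure $\textsc{RoundRings}(C)$.}
For an open check $C$ whose rings are all flat, choose $y\in\{0,1\}$ and set $y_C=y'_C=y$.
Tilt each ring of $C$ by $1-2y$ at the junction assigned to $C$.

\medskip

All four procedures preserve nonnegativity and the degree equations.
In particular, after $\textsc{RoundRings}(C)$,
a junction assigned to $C$ receives $2y$ from the strands and $2-2y$ from its ring.

We call the last three procedures \emph{roundings}.
The two outcomes of a rounding applied to $z$ are $z\pm d/2$,
where $d$ is $\pm1$ on the edges that change and zero elsewhere.
These edges are, respectively, the edges of the stage, the edges of value $\frac12$ in the two strands of $C$,
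and the latter together with the cycles of the rings of $C$.

\begin{definition}
Let $X_\ell$ be the set of vectors obtained from $x^*$ by at most $\ell q$ calls of \textsc{Settle}
and at most $\ell$ roundings.
\end{definition}

\begin{lemma}
\label{LEMfeas}
$X_r\subseteq P$. In particular, $x^*\in P$.
\end{lemma}

\begin{proof}
Let $x\in X_r$ and $\emptyset\ne U\subsetneq V$.
Write $x(\delta(U))=g(U)+g'(U)$, where $g$ counts the edges of the core and $g'$ those of the connector.
Both functions are invariant under complementing $U$.

We first record two facts about the core.
\begin{enumerate}
\item[(i)] If $U$ meets the core but contains no terminal, then $g(U)\ge2$.
Indeed, the junctions and squares are pairwise nonadjacent,
so this follows from the degree equations and \eqref{EQsquare}.
\item[(ii)] If $U$ contains exactly one terminal $\tau$, then $g(U)\ge1$.
Indeed, $\tau$ has degree one in the core.
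Hence $g(U)=1$ if $U$ contains no other vertex of the core,
and otherwise $g(U)\ge g(U\sm\{\tau\})-1\ge1$ by (i).
\end{enumerate}
By (i), we may assume that both $U$ and $V\sm U$ meet the connector.

Some stage $k$ is open, since there are $r+1$ stages.
By linearity in the other parameters $\sigma_{k'}$, we may assume that they are all $0$ or $1$.
Each of these stages then acts as a cyclic shift.
Therefore the connector consists of the cycle of stage $k$ and disjoint paths of edges of value one.
These paths join the terminals to the vertices $\alpha_{k,i}$ bijectively,
and join each $\beta_{k,i}$ to $\beta_{k,i+n/2}$.
It follows that $g'(U)$ is a positive integer, and we may assume $g'(U)=1$.

Suppose that $\delta(U)$ contains two edges of the cycle.
Then it contains no edge of the paths.
Hence $\{i\mid\beta_{k,i}\in U\}$ is a cyclic interval that is invariant under adding $n/2$,
so it is empty or contains every $i$.
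After complementing $U$, we may assume that it is empty.
Then $U$ meets the cycle in a single vertex $\alpha_{k,i}$, and so contains exactly one terminal.

Suppose instead that $\delta(U)$ contains no edge of the cycle.
We may assume that $U$ avoids the cycle.
Exactly one path edge lies in $\delta(U)$.
It cannot be on a path with both ends on the cycle, so again $U$ contains exactly one terminal.

In both cases, (ii) yields $x(\delta(U))\ge2$.
\end{proof}

\section{Hardness of Separation}
\label{SEChard}

We treat Yes-instances in Sect.~\ref{SECyes} and No-instances in Sect.~\ref{SECno}.
The gap theorem and its applications follow in Sect.~\ref{SECmain} and \ref{SECapp}.

\subsection{Violated Comb}
\label{SECyes}

\begin{lemma}
\label{LEMyes}
For a Yes-instance, $x^*$ violates a comb inequality by $1-1/m$.
Each tooth of the comb is a pair of vertices or a square, and is halved by the handle.
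\end{lemma}

\begin{proof}
Let $\Sets^*\subseteq\Sets$ be a partition of $\Omega$ into $K$ sets,
and let $W$ be the set of all rings of the members of $\Sets^*\cup\{0\}$.
Then $|W|=K(M+3)+M$ is odd.
Every check either avoids $W$, or meets $W$ in its head and exactly one other ring.

We put the near cycles of the rings in $W$ into the handle $H$.
For each check $(R_0,\dots,R_p)$ meeting $W$, say in $R_0$ and $R_j$,
we add the following vertices of both strands to $H$:
\begin{itemize}
\item the inner vertices of $L_0$ that precede $f_j$, and the inner vertex of $L_j$ that precedes $e_j$;
\item the vertices $b$ and $\bar b$ of the $i$th square, for $1\le i<j$;
\item the vertices $a$ and $b$ of the $j$th square.
\end{itemize}
In such a strand, the edges of $\delta(H)$ are
the edges $ab$ and $\bar a\bar b$ of the $i$th square for $i<j$,
and the edges $a\bar a$ and $b\bar b$ of the $j$th square.
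We take each of the former edges as a tooth, and the whole $j$th square as one tooth.
The strands of the other checks avoid $H$.
For each terminal $\tau_i\in H$, we also take the tooth $\{\tau_i,\alpha_{1,i}\}$.

The teeth are pairwise disjoint.
Each tooth $T$ satisfies $x^*(\delta(T))=2$ and $x^*(E[T]\cap\delta(H))=1$.
The only other edges of positive value in $\delta(H)$ are the $3K$ light edges of the members of $\Sets^*$.
If $t$ is the number of teeth, we obtain
\[
x^*(\delta(H))+\sum_T x^*(\delta(T))=(t+3K\epsilon)+2t=3t+\frac1m.
\]

It remains to count the teeth.
The two strands of a check yield equally many teeth, including those at their terminals.
A ring $R\in W$ yields $D_R+1$ teeth.
The sum of $D_R$ over $R\in W$ is twice the number of checks meeting $W$.
Hence $t\equiv|W|\equiv1\pmod2$, and $t\ge|W|\ge3$.
\end{proof}

\subsection{Membership in the Split Closures}
\label{SECno}

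\begin{lemma}
\label{LEMno}
For a No-instance, $X_\ell\subseteq P^{(r-\ell)}$ for $\ell=0,\dots,r$.
In particular, $x^*\in P^{(r)}$.
\end{lemma}

\begin{proof}
We use downward induction on $\ell$.
The case $\ell=r$ is Lemma~\ref{LEMfeas}.
Let $\ell<r$ and $x\in X_\ell$.
The convex set $Q=P^{(r-\ell-1)}$ contains $X_{\ell+1}$, and hence $x$.
We fix $w\in\ZZ^E$ and verify the condition of Lemma~\ref{LEMsplit}.

The \emph{weight} of a stage is the sum of $w$ over its cycle,
and that of a ring is the sum of $w$ over its two cycles.
The weight of an open check is the sum of $w$ over the edges of value $\frac12$ in its two strands.
All congruences below are modulo two.

For an unsettled $S$, the value $w\cdot x$ is an affine function of $\lambda_S$.
Twice the coefficient of an entry of $\lambda_S$ is an integer congruent to the weight of the corresponding light ring.
We call an unsettled $S$ \emph{active} if one of its three coefficients is nonzero, and \emph{inactive} otherwise.
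Thus the light rings of an inactive set have even weight.

\medskip
\noindent\emph{Case 1: at least $q$ sets are active.}
Choose $q$ active sets, and for each of them one entry of $\lambda_S$ with a nonzero coefficient $\gamma$.
Let $x^+$ arise from $x$ by adding $\epsilon\operatorname{sign}(\gamma)$ to each chosen entry,
and let $x^-$ arise by subtracting the same amounts.
Then $x=(x^++x^-)/2$ and
\[
|w\cdot x^\pm-w\cdot x|\ge q\epsilon/2=1.
\]
Up to the order of its entries, each modified triple is $(2\epsilon,\epsilon,\epsilon)$ or $(0,\epsilon,\epsilon)$.
Both belong to $\conv\Lambda$, since $\epsilon\le\frac12$.
Hence $x^+$ and $x^-$ are convex combinations of vectors obtained from $x$ by settling the $q$ chosen sets.
They therefore belong to $Q$, as required.

\medskip
\noindent\emph{Case 2: fewer than $q$ sets are active.}
At most $\ell$ checks are not open, and the rings of a check have at most two different indices.
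Since $M>2\ell$, there is $i^*\in\{1,\dots,M\}$ such that every check containing a ring of index $i^*$ is open.
All rings of index $i^*$ are then flat.
For $S\in\Sets\cup\{0\}$, let $h(S)\in\{0,1\}$ be the parity of the weight of $(S,i^*)$.
If some inactive set $S$ has $h(S)=1$, choose one and denote it by $S^*$.

Settle all active sets, and also $S^*$ if it exists.
This takes at most $q$ calls.
Since $(\epsilon,\epsilon,\epsilon)\in\conv\Lambda$,
the vector $x$ is a convex combination of the possible outcomes.
Let $z$ be one of them.
The sets that remain unsettled are inactive,
so replacing their triples by zero would not change $w\cdot z$, and their light rings have even weight.
Consequently $2w\cdot z$ is an integer, and
\begin{equation}
\label{EQparity}
2w\cdot z\equiv\text{the total weight of the open stages, open checks, and flat rings of $z$}.
\end{equation}
If $2w\cdot z$ is even, we keep $z$ in the convex combination.
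If it is odd, we claim that $z$ admits a rounding $z\pm d/2$ with $w\cdot d$ odd.
Both outcomes then lie in $X_{\ell+1}$ and have an integer inner product with $w$.
Replacing $z$ by these two vectors completes the proof.

Suppose that $w\cdot d$ is even for every rounding of $z$.
We show that $2w\cdot z$ is even.
By considering \textsc{RoundStage} and \textsc{RoundCheck}, we see that all open stages and checks have even weight.
By considering \textsc{RoundRings}, we then see that
the rings of an open check have even total weight whenever they are all flat.
For the pair checks containing a ring of index $i^*$, this gives
\begin{equation}
\label{EQflat}
\text{every flat ring of $S$ has weight congruent to $h(S)$}\qquad(S\in\Sets\cup\{0\}).
\end{equation}
For the element checks of index $i^*$, it gives
\begin{equation}
\label{EQelem}
h(0)+\sum_{S\in\Sets\colon\omega\in S}h(S)\equiv0\qquad(\omega\in\Omega).
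\end{equation}

The set $S^*$ cannot exist.
Indeed, every member of $\Lambda$ has a zero entry, so some light ring of $S^*$ would be flat in $z$.
This ring has even weight, which contradicts \eqref{EQflat} and $h(S^*)=1$.
Therefore every $S\in\Sets$ with $h(S)=1$ is settled in $z$.
There are at most $(\ell+1)q\le rq$ such sets, so they do not cover $\Omega$.
Applying \eqref{EQelem} to an uncovered element yields $h(0)=0$.

Let $\nu(S)$ denote the number of rings of $S$ that are not integral.
If $h(S)=1$, then $S$ is settled in $z$, so these rings are all flat.
By \eqref{EQparity} and \eqref{EQflat},
\begin{equation}
\label{EQsum}
2w\cdot z\equiv\sum_{S\in\Sets\cup\{0\}}h(S)\nu(S).
\end{equation}
Keep $h$ fixed and follow this sum along the procedures leading from $x^*$ to $z$.
At $x^*$, the number $\nu(0)=M$ is odd and $\nu(S)=M+3$ is even for $S\in\Sets$,
so the sum is congruent to $h(0)$.
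Procedures \textsc{RoundStage} and \textsc{RoundCheck} do not change $\nu$.
A call of \textsc{Settle}, or of \textsc{RoundRings} on a pair check, lowers a single $\nu(S)$ by zero or two.
A call of \textsc{RoundRings} on an element check lowers the sum by the left-hand side of \eqref{EQelem}, which is even.
Hence \eqref{EQsum} gives $2w\cdot z\equiv h(0)=0$, and the claim follows.
\end{proof}

\subsection{Gap Theorem}
\label{SECmain}

We now combine the two cases.

\begin{theorem}
\end{theorem}
\begin{theorem}
\label{THmain}
Fix a positive integer $r$ and a real number $\eta$ with $0<\eta<1$.
Given a rational vector $x\in P$, it is NP-hard to distinguish the following cases.
\begin{enumerate}
\item[\textup{(a)}] $x$ violates a comb inequality by at least $1-\eta$.
\item[\textup{(b)}] $x\in P^{(r)}$.
\end{enumerate}
This holds even if the support of $x$ has maximum degree four,
the entries of $x$ have a common denominator bounded by a polynomial in $|V|$,
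and every tooth in \textup{(a)} has two or four vertices.
\end{theorem}

\begin{proof}
Take $m=\lceil1/\eta\rceil$ and construct $x^*$ from an instance of Theorem~\ref{THcover},
where we may assume $K\le|\Sets|$.
Lemma~\ref{LEMfeas} gives $x^*\in P$.
Lemma~\ref{LEMyes} gives (a) for a Yes-instance, and Lemma~\ref{LEMno} gives (b) for a No-instance.
\end{proof}

Unless $\mathrm{P}=\mathrm{NP}$, the theorem extends neither to $\eta=0$ nor to planar supports.
In those settings, the algorithms of \cite{CFL00} and \cite{Let00}, respectively, distinguish (a) from (b).

\subsection{Applying the Gap Theorem to Special Cases}
\label{SECapp}

\begin{corollary}
\label{CORsep}
Separation is strongly NP-hard for every class of inequalities that contains the comb inequalities and has bounded split rank.
In particular, this holds for the domino-parity inequalities,
and for the $\{0,\frac12\}$-cuts, the Chv\'atal--Gomory cuts, and the split cuts of the subtour polytope.
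\end{corollary}

\begin{proof}
Let $r$ bound the split rank.
A member of the class is violated in case (a) of Theorem~\ref{THmain}, and none is violated in case (b).
The listed classes satisfy the assumption by Sect.~\ref{SECcases}.
\end{proof}

For optimization, we use the equivalence theorem of Gr\"otschel, Lov\'asz, and Schrijver \cite{GLS88}.
It states that, for polyhedra defined by inequalities of polynomially bounded encoding length,
separation reduces in polynomial time to linear optimization.

\begin{corollary}
Linear optimization over the first Chv\'atal closure of the subtour polytope is NP-hard under Turing reductions.
The same holds for any family of polytopes, one for each $V$, which
contain $P^{(r)}$ for a fixed $r$, satisfy all comb inequalities,
and are defined by inequalities of encoding length polynomial in $|V|$.
\end{corollary}

\begin{proof}
An optimization algorithm for such a family yields a membership test, which distinguishes (a) from (b).
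The first Chv\'atal closure is such a family.
Indeed, it is defined by the cuts derived from at most $|E|$ constraints with multipliers in $[0,1]$,
and these cuts have polynomially bounded coefficients.
\end{proof}

\section{Conclusion}
\label{SECconcl}

We have shown that separation is NP-hard for every class between the comb inequalities and the inequalities of a fixed split rank.
This determines the complexity of separating the domino-parity inequalities and the Chv\'atal--Gomory cuts of the subtour polytope.
The hardness appears as soon as tight squares, the simplest excluded $2$-factors in a bipartite graph, are allowed as teeth.

Our argument leaves two cases open.
One is the exact separation of the comb inequalities for planar supports.
The other is separation for classes whose split rank is not known to be bounded,
such as the clique-tree inequalities with arbitrarily many handles.

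\begin{thebibliography}{99}

\bibitem{ABCC06}
D.L. Applegate, R.E. Bixby, V.~Chv\'atal and W.J. Cook:
{\em The Traveling Salesman Problem: A Computational Study}, Princeton University Press, 2006.

\bibitem{ABSS97}
S.~Arora, L.~Babai, J.~Stern and Z.~Sweedyk:
The hardness of approximate optima in lattices, codes, and systems of linear equations,
{\em Journal of Computer and System Sciences}, 54 (1997), 317--331.

\bibitem{BGLR93}
M.~Bellare, S.~Goldwasser, C.~Lund and A.~Russell:
Efficient probabilistically checkable proofs and applications to approximation,
in {\em Proceedings of the 25th STOC}, 1993, 294--304.

\bibitem{BGHMP06}
J.~Buresh-Oppenheim, N.~Galesi, S.~Hoory, A.~Magen and T.~Pitassi:
Rank bounds and integrality gaps for cutting planes procedures,
{\em Theory of Computing}, 2 (2006), 65--90.

\bibitem{CF96}
A.~Caprara and M.~Fischetti:
$\{0,\frac12\}$-Chv\'atal--Gomory cuts,
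{\em Mathematical Programming}, 74 (1996), 221--235.

\bibitem{CFL00}
A.~Caprara, M.~Fischetti and A.N. Letchford:
On the separation of maximally violated mod-$k$ cuts,
{\em Mathematical Programming}, 87 (2000), 37--56.

\bibitem{CL03}
A.~Caprara and A.N. Letchford:
On the separation of split cuts and related inequalities,
{\em Mathematical Programming}, 94 (2003), 279--294.

\bibitem{Car97}
R.~Carr:
Separating clique trees and bipartition inequalities having a fixed number of handles and teeth in polynomial time,
{\em Mathematics of Operations Research}, 22 (1997), 257--265.

\bibitem{Chv73}
V.~Chv\'atal:
Edmonds polytopes and weakly Hamiltonian graphs,
{\em Mathematical Programming}, 5 (1973), 29--40.

\bibitem{CCH89}
V.~Chv\'atal, W.~Cook and M.~Hartmann:
On cutting-plane proofs in combinatorial optimization,
{\em Linear Algebra and its Applications}, 114/115 (1989), 455--499.

\bibitem{CEG07}
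W.~Cook, D.G. Espinoza and M.~Goycoolea:
Computing with domino-parity inequalities for the traveling salesman problem (TSP),
{\em INFORMS Journal on Computing}, 19 (2007), 356--365.

\bibitem{CKS90}
W.~Cook, R.~Kannan and A.~Schrijver:
Chv\'atal closures for mixed integer programming problems,
{\em Mathematical Programming}, 47 (1990), 155--174.

\bibitem{Eis99}
F.~Eisenbrand:
On the membership problem for the elementary closure of a polyhedron,
{\em Combinatorica}, 19 (1999), 297--300.

\bibitem{FD26}
Y.~Finet and V.~Drouin-Touchette:
Preprint on the NP-hardness of comb separation, 2026
(cited from memory; attribution and bibliographic details unverified).

\bibitem{FLL06}
L.K. Fleischer, A.N. Letchford and A.~Lodi:
Polynomial-time separation of a superclass of simple comb inequalities,
{\em Mathematics of Operations Research}, 31 (2006), 696--713.

\bibitem{FT99}
L.~Fleischer and \'E.~Tardos:
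Separating maximally violated comb inequalities in planar graphs,
{\em Mathematics of Operations Research}, 24 (1999), 130--148.

\bibitem{GJT76}
M.R. Garey, D.S. Johnson and R.E. Tarjan:
The planar Hamiltonian circuit problem is NP-complete,
{\em SIAM Journal on Computing}, 5 (1976), 704--714.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver:
{\em Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem{GP79}
M.~Gr\"otschel and M.W. Padberg:
On the symmetric travelling salesman problem I: Inequalities,
{\em Mathematical Programming}, 16 (1979), 265--280.

\bibitem{Har06}
D.~Hartvigsen:
Finding maximum square-free 2-matchings in bipartite graphs,
{\em Journal of Combinatorial Theory, Series~B}, 96 (2006), 693--705.

\bibitem{Let00}
A.N. Letchford:
Separating a superclass of comb inequalities in planar graphs,
{\em Mathematics of Operations Research}, 25 (2000), 443--454.

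\bibitem{LPS11}
A.N. Letchford, S.~Pokutta and A.S. Schulz:
On the membership problem for the $\{0,1/2\}$-closure,
{\em Operations Research Letters}, 39 (2011), 301--304.

\bibitem{PR82}
M.W. Padberg and M.R. Rao:
Odd minimum cut-sets and $b$-matchings,
{\em Mathematics of Operations Research}, 7 (1982), 67--80.

\bibitem{Pap07}
G.~Pap:
Combinatorial algorithms for matchings, even factors and square-free 2-factors,
{\em Mathematical Programming}, 110 (2007), 57--69.

\bibitem{Tak17}
K.~Takazawa:
Excluded $t$-factors in bipartite graphs: Unified framework for nonbipartite matchings, restricted 2-matchings, and matroids,
arXiv:1708.00582, 2017.

\end{thebibliography}

\end{document}
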